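# Stable Hashing on Expander Architectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an open-addressed hash table with $n$ cells that holds up to $(1-\delta)n$ keys, never moves a stored key, and serves an arbitrarily long sequence of insertions, deletions and reinsertions. The optimal expected probe complexity is known to be polynomial in $1/\delta$, and the best upper bound known to us is $O(\delta^{-2}\log\delta^{-1})$. We show that the correct exponent is one: $O(\delta^{-1}\log\delta^{-1})$ probes suffice for every key at every time, while $\Omega(\delta^{-1})$ are necessary. If an insertion may be declined with probability $n^{-10}$, the same upper bound holds for the cost of updates. For deterministic tables over a universe of size $u$, we obtain the tight bound $\Theta(\min\{n,\delta^{-1}\log(u/\delta n)\})$. The construction adapts the expander architecture and batching policy of Tsitsiklis and Xu to a system whose departures are chosen by an adversary.

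## 1. Introduction

A hash table is a system with limited flexibility. A key must lie in a cell that its search will visit, so a short search leaves it few options. Many applications also require *stability*: a key stays in its cell until it is deleted. A stable table cannot repair an unlucky placement, and must live with it as other keys come and go.

How much flexibility does a nearly full stable table need? When there are no deletions, Farach-Colton, Krapivin and Kuszmaul [2] showed that the optimal expected number of probes for the worst key is $\Theta(\log\delta^{-1})$. They observe that with deletions the cost is $\delta^{-\Omega(1)}$, and that even the classical schemes have resisted analysis. Our purpose is to determine the exponent of $1/\delta$ in this dynamic setting.

**Two Classical Designs.** The difficulty is visible in two familiar schemes.

**1. Uniform Probing.** Each key tries random cells until it finds an empty one. A key that has never been seen needs at most $1/\delta$ probes on average. A key that returns after a deletion is different. Its earlier presence influenced the placement of other keys, so the empty cells are correlated with its probes. No bound depending only on $\delta$ is known for arbitrary sequences [2].

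**2. Buckets.** Each key is hashed to one bucket of $b$ cells, and overflows go to a small secondary table. The number of current keys that hash to a bucket does not depend on the history, so reinsertions are harmless. However, this number fluctuates by about $\sqrt b$, while the spare room is $\delta b$. The resulting buckets have size $\Theta(\delta^{-2}\log\delta^{-1})$ [3].

**Preview of Main Results.** We show that the robustness of the second design can be had at nearly the cost of the first. A table built on an expander has expected probe complexity $O(\delta^{-1}\log\delta^{-1})$ under every oblivious sequence (Theorem 3.3). Batching gives the same bound for updates (Theorem 3.4). No scheme does better than $\Omega(\delta^{-1})$ (Theorem 3.5), so a single logarithmic factor remains open. For deterministic tables our bounds match up to a constant (Theorem 3.6).

### 1.1. Motivating Applications

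In **stable dictionaries**, other data structures keep references to stored records, which therefore cannot be relocated [4, 7]. In **pointer compression**, a record is addressed by its position in its owner's probe sequence, so the length of a pointer is the logarithm of the probe complexity [3]. In **address translation**, restricting each virtual page to a few physical frames shortens the translation entries, and moving a page is expensive [5].

### 1.2. Related Research

Yao [6] proved that uniform probing has optimal average cost among greedy schemes for insertion-only sequences, and [2] determined what non-greedy schemes can achieve. If keys may be moved, much smaller costs are possible even with deletions [8].

The closest work is that of Bender, Conway, Farach-Colton, Kuszmaul and Tagliavini [3]. They show that the optimal expected pointer length is $\Theta(\log\delta^{-1})$, which fixes the probe complexity only up to a power. Their upper bound uses the buckets described above. Theorem 3.5 follows the replacement argument behind their lower bound. We include it to make the exponent explicit, and do not regard its method as new. Bansal and Kuszmaul [9] show that reinsertions can defeat a broad class of two-choice allocation rules.

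Our starting point is the work of Tsitsiklis and Xu [1] on queues with limited flexibility. They connect job types to servers by an expander, process jobs in batches, and use dummy jobs to restore a standard state. A typical batch can be matched to the available servers, and a slow procedure handles the exceptions. We retain this plan. In their model the available servers form a random set, whereas our empty cells may be correlated with the arriving keys.

To overcome this, we use ideas from nonblocking networks. Feldman, Friedman and Pippenger [10] showed that expansion permits online matching with deletions, and Haxell [11] extended the underlying argument to nearly spanning tree embeddings. Reserving a partner for an endangered vertex appears in [12, 13]. Our refresh procedure is a version of this technique for load $1-\delta$. Secondary tables for overflowing keys are standard [3, 4], and Lemma 4.3 is a variant of the Iceberg Lemma of [4]. What we add is a combination of these tools that removes the dependence caused by reinsertions at only a logarithmic cost.

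**Organization of the Paper.** Section 2 sets up the model, and Section 3 states the results. Section 4 constructs and analyzes the tables. Section 5 lists open questions. The appendix proves two supporting lemmas and the lower bounds.

## 2. Model and Metrics

### 2.1. Stable Tables

**The Model.** There are $n$ cells, a universe of keys, and a parameter $\delta\in(0,1/2]$. Every key has a *probe sequence*, an ordering of the cells fixed before the first operation. It may depend on fully random hash functions.

An insertion places an absent key in an empty cell of the scheme's choice. The key remains there until it is deleted, and may be inserted again later. A sequence of operations is *admissible* if at most $(1-\delta)n$ keys are present at any time. The sequence may have any length. It is *oblivious*, that is, chosen independently of the scheme's randomness.

### 2.2. Performance Metrics

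**Probe Complexity.** The probe complexity of a stored key is the position of its cell in its probe sequence. It is the cost of finding the key, and places no restriction on how the insertion chose the cell.

**Access Cost.** The access cost of an operation is the number of cells it reads or writes. When using this metric, we require all mutable state to be kept in the $n$ cells. A cell that stores no key may store $O(\log n)$ bits of bookkeeping. We consider insertions, deletions, and searches for stored keys.

### 2.3. Notation

All constants in asymptotic notation are absolute. Besides the usual Chernoff bounds, we use the following form. Let $Y_1,Y_2,\dots$ be Bernoulli variables, where $Y_k=1$ has conditional probability at most a constant $p_k$ given the past. If $\sum_k p_k\le\mu\le a$, then

$$\mathbb P\Big(\sum_kY_k\ge a\Big)\le (e\mu/a)^a. \tag{1}$$

## 3. Main Results: Probe Complexity of Stable Tables

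The following table summarizes the results.

| Scheme | Quantity | Bound |
|---|---|---|
| Buckets [3] | Expected probe complexity | $O(\delta^{-2}\log\delta^{-1})$ |
| Expander (Theorem 3.3) | Expected probe complexity | $O(\delta^{-1}\log\delta^{-1})$ |
| Expander with batches (Theorem 3.4) | Expected access cost | $O(\delta^{-1}\log\delta^{-1})$ |
| Any scheme (Theorem 3.5) | Expected probe complexity | $\Omega(\delta^{-1})$ |
| Best deterministic scheme (Theorem 3.6) | Maximum probe complexity | $\Theta(\min\{n,\delta^{-1}\log(u/\delta n)\})$ |

### 3.1. Preliminaries

An *architecture* is a finite set of *labels*. Each label $i$ has a set $N(i)$ of cells and an integer threshold $\theta_i$, with $1\le\theta_i\le|N(i)|$. A set $F$ of cells *starves* $i$ if $|N(i)\cap F|<\theta_i$.

**Definition 3.1.** Let $\delta n\ge4$. An architecture on $n$ cells is an *$(n,\delta)$-expander* if:

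- **(E1)** Every set of at least $\delta n/4$ cells starves fewer than $\delta n/1000$ labels.
- **(E2)** If $S$ is a nonempty set of at most $\delta n/500$ labels, then every set of at most $|S|$ cells starves some label in $S$.

**Lemma 3.2.** Let $\theta_i\ge4$ be integers such that $d_i:=\lceil16\theta_i/\delta\rceil\le n$ for all $i$, and

$$\sum_i e^{-\theta_i}\le\delta^{1200}n. \tag{2}$$

Choose the sets $N(i)$ independently and uniformly among the sets of $d_i$ cells. With probability at least $3/4$, the result is an $(n,\delta)$-expander.

The proof is in Appendix A.1. We have not tried to optimize constants.

### 3.2. Expander Tables

**Construction of the Architecture.** Keys are hashed to the labels of a fixed expander. A key with label $i$ is stored in $N(i)$.

**Placement Policy.** A label that is running short of empty neighbors receives a dummy entry, which reserves one cell for it. Expansion ensures that few dummies are needed at any time.

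**Theorem 3.3 (Probe Complexity).** For every $n$ and $\delta\in(0,1/2]$, there is a stable table with the following properties under every admissible sequence.

1. Every insertion succeeds.
2. At every time, every stored key has expected probe complexity $O(\delta^{-1}\log\delta^{-1})$.

An insertion in this table may inspect all the cells. The next result removes that cost. As in [3], it allows an insertion to be declined with small probability. A declined key is not stored, and its later deletion has no effect.

**Theorem 3.4 (Access Cost).** Let $\delta\in(0,1/2]$ and $n\ge\delta^{-14}$. There is a stable table with the following properties under every admissible sequence.

1. Each insertion is declined with probability at most $n^{-10}$.
2. Each operation has expected access cost $O(\delta^{-1}\log\delta^{-1})$.

### 3.3. Limits of Stable Tables

**Theorem 3.5 (Lower Bound).** Suppose that $\delta n$ is a positive integer and the universe has at least $4n$ keys. There is a random admissible sequence such that, for every stable table and every $\ell>0$, the expected fraction of the final keys with probe complexity at most $\ell$ is at most $6\sqrt{\delta\ell}$. In particular, their expected average probe complexity is at least $1/(288\delta)$.

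**Remark.** Theorems 3.3 and 3.5 also fix the leading constant in the pointer length. The optimal expected binary logarithm of the probe complexity lies between

$$\log_2\delta^{-1}-O(1)\quad\text{and}\quad\log_2\delta^{-1}+\log_2\log_2\delta^{-1}+O(1).$$

The upper bound follows from Jensen's inequality. For the lower bound, take $\ell=2^{-y}/\delta$ and integrate over $y\ge0$.

**Theorem 3.6 (Deterministic Tables).** Suppose that $\delta\le1/4$, that $\delta n$ is a positive integer, and that the universe has $u\ge2n$ keys. Let $d^*$ be the least $d$ for which some deterministic stable table keeps every probe complexity at most $d$ under all admissible sequences. Then

$$d^*=\Theta\Big(\min\Big\{n,\ \frac1\delta\log\frac{u}{\delta n}\Big\}\Big).$$

The lower bounds are proved in Appendices A.3 and A.4.

## 4. Analysis of the Expander Tables

### 4.1. The Main Idea

We do not try to show that the empty cells look random to a returning key. Instead, we give a policy that serves *every* sequence of labels, provided no two stored keys share a label. Whether two current keys hash to the same label does not depend on the history. Since the degree grows only logarithmically with the number of labels, we can afford enough labels to make such collisions rare.

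The policy occasionally runs an expensive *refresh*, which redistributes the dummies. Between refreshes, an insertion looks only at its own neighbors. The labels in a batch of insertions are random, so they spread evenly over the cells. We will see that this lets one refresh serve a whole batch, whichever cells happen to be empty.

### 4.2. The Policy

Fix an $(n,\delta)$-expander. Each cell is of one of four kinds:

- *occupied* by a key;
- a *dummy*, reserved for a particular label;
- *working*;
- *spare*.

Let $W$ and $Z$ be the sets of working and spare cells. A label *holds* its dummy cell, or the cell of a stored key that carries it. A label is *idle* if no stored key carries it. Each arriving key carries either an idle label or no label.

**Insertions.** A key with label $i$ is placed as follows.

- **(a)** If $i$ holds a dummy cell, use that cell.
- **(b)** Otherwise, if $|N(i)\cap W|\ge\theta_i/2$, use a uniformly random cell of $N(i)\cap W$.
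- **(c)** Otherwise, refresh, and then apply (a) or (b).

For a key with no label, refresh and then use any working cell.

**Deletions.** The cell of a labeled key becomes a dummy for its label. The cell of an unlabeled key becomes working.

**Refresh.** Let $E$ be the set of unoccupied cells.

1. Split $E$ into two sets $W_0$ and $Z_0$ whose sizes differ by at most one. Set $S=R=\emptyset$.
2. While some idle label $i\notin S$ is starved by $W_0\setminus R$ or by $Z_0\setminus R$, add $i$ to $S$. Then add one cell of $E$ to $R$, so that $S$ can be matched onto $R$ along edges of the architecture.
3. Use such a matching to make the cells of $R$ dummies for the labels in $S$. Discard all earlier dummies, and set $W=W_0\setminus R$ and $Z=Z_0\setminus R$.

A refresh moves no key. Initially all cells are spare, and one refresh is performed. Additional refreshes may be performed between any two operations.

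### 4.3. The Policy Never Blocks

**Proposition 4.1.** Suppose that at most $(1-\delta)n$ keys are present at any time. Then every refresh and every insertion can be carried out, and a key with label $i$ is stored in $N(i)$. Immediately after a refresh, $W$ is nonempty and starves no label that holds no cell.

*Proof.* We maintain the following invariant.

> **(I)** Each label $i$ holds at most one cell, which lies in $N(i)$. A label that holds no cell is not starved by $Z$.

The invariant is true when all cells are spare. Between refreshes, $Z$ does not change and no label loses its cell, so (I) is preserved.

Consider a refresh that starts from a state satisfying (I), with spare set $Z_{\rm old}$. We first claim that any set of fewer than $\delta n/500$ idle labels can be matched into $E$.

The labels that hold dummies can use those cells, which lie outside $Z_{\rm old}$. Let $S'$ be any nonempty subset of the remaining labels, and let $T=Z_{\rm old}\cap\bigcup_{i\in S'}N(i)$. By (I), $T$ starves no label in $S'$. Hence $|T|>|S'|$ by (E2). Hall's theorem now matches the remaining labels into $Z_{\rm old}$, proving the claim.

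We next show by induction that Step 2 can be executed and keeps $|S|=|R|<\delta n/500$. Suppose that this holds and a label $i$ is selected. Both $W_0\setminus R$ and $Z_0\setminus R$ have at least

$$\frac{\delta n-1}{2}-\frac{\delta n}{500}\ge\frac{\delta n}{4}$$

cells. Because $R$ only grows, every label in $S\cup\{i\}$ is starved by one of these two sets. Applying (E1) to each gives $|S\cup\{i\}|<\delta n/500$.

By the claim, $S\cup\{i\}$ can be matched into $E$. The current matching therefore has an augmenting path from $i$. Augmenting keeps every cell of $R$ matched and adds exactly one new cell. This completes the induction.

At termination, an idle label outside $S$ is starved by neither $W$ nor $Z$. Thus (I) is restored, $|W|\ge\delta n/4$, and one of the rules (a) and (b) applies to every idle label. ∎

### 4.4. Completing the Proof of Theorem 3.3

For $j\ge1$, set

$$\theta_j=\lceil1200\ln\delta^{-1}\rceil+2j,\qquad d_j=\lceil16\theta_j/\delta\rceil.$$

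If $d_1>n$, any placement proves the theorem. Otherwise, let $J$ be the largest index with $d_J\le n$. For each $j\le J$, create $2^jn$ labels of *rank* $j$, with threshold $\theta_j$. Since $\sum_{j\ge1}(2/e^2)^j<1$, condition (2) holds. Fix an $(n,\delta)$-expander supplied by Lemma 3.2.

Give every key $x$ independent uniform labels $h_1(x),\dots,h_J(x)$, one of each rank. Its probe sequence lists $N(h_1(x))$, then $N(h_2(x))$, and so on, and finally all other cells, omitting repetitions. When $x$ is inserted, it carries the first of its labels that is idle. If none is idle, it carries no label. By Proposition 4.1, every insertion succeeds.

Fix an insertion of $x$. The set of other keys then present is determined by the operation sequence alone. The label $h_j(x)$ fails to be idle only if one of these keys $y$ has $h_j(y)=h_j(x)$. This has probability at most $n/(2^jn)=2^{-j}$, however often $x$ has been inserted before.

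Since $n<d_{J+1}$, the expected probe complexity of $x$ is at most

$$\sum_{j=1}^{J+1}2^{-(j-1)}d_j=O(\delta^{-1}\log\delta^{-1}).$$

It does not change while $x$ is stored. ∎

**The upper bound in Theorem 3.6.** Take the $u$ keys themselves as labels, each with threshold $\theta=\lceil\ln(u/n)+1200\ln\delta^{-1}\rceil$. Then (2) holds. If $\lceil16\theta/\delta\rceil\le n$, apply Lemma 3.2 and Proposition 4.1, making the choices in rule (b) deterministically. Otherwise, use the trivial bound $n$. ∎

### 4.5. Blocks and Batches

We turn to Theorem 3.4. We may assume that $\delta$ is at most a sufficiently small constant $\delta_0$. For larger $\delta$, use the table for $\delta_0$ if $n\ge\delta_0^{-14}$, and scan the whole table otherwise. Set

$$\epsilon=\frac\delta4,\qquad B=\lceil\delta^{-3}\rceil,\qquad \theta=\lceil1203\ln\epsilon^{-1}\rceil,\qquad d=\Big\lceil\frac{16\theta}{\epsilon}\Big\rceil,\qquad L=\Big\lfloor\frac{\epsilon B}{34000}\Big\rfloor.$$

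Consider $B^2$ labels with threshold $\theta$ on $B$ cells. We have $d\le B$ and $B^2e^{-\theta}\le\epsilon^{1200}B$, so Lemma 3.2 applies with parameters $(B,\epsilon)$.

In that random construction, the number of labels adjacent to a given cell is binomial with mean $Bd$. It exceeds $2Bd$ for some cell with probability at most $Be^{-Bd/3}<1/4$. We can therefore fix a $(B,\epsilon)$-expander in which

$$\text{each cell is adjacent to at most a fraction } 2d/B \text{ of the labels.}\tag{3}$$

**Blocks.** The main part of the table consists of $q=\lfloor(1-\epsilon)n/(B+1)\rfloor$ blocks. Each block has a copy of this architecture and one header cell. Every key is hashed independently and uniformly to a block and a label, and is *offered* to that block when inserted.

The block *rejects* the key if its label is not idle, or if the block already stores $\lfloor(1-\epsilon)B\rfloor$ keys. Otherwise it places the key by the policy of Section 4.2. By Proposition 4.1, this always succeeds. In particular, rejections depend only on the operation sequence and the hash values.

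The header records the number of stored keys. An unoccupied cell records its kind and, if it is a dummy, its label. The label of a stored key is recomputed by hashing. Apart from refreshes, an operation thus accesses only the header and the $d$ neighbors of its label.

**Batches.** The header also contains a counter modulo $L$, initialized uniformly at random. Each offer first increments the counter. If it returns to zero, the block performs a *scheduled* refresh and begins a new batch. A batch therefore begins just after a refresh and contains at most $L$ offers. A refresh caused by rule (c) is *unscheduled*, and does not reset the counter.

### 4.6. The Probability of an Unscheduled Refresh

**Proposition 4.2.** Any given insertion causes an unscheduled refresh with probability at most $1/B$.

*Proof.* Condition on the blocks of all keys and on the initial counters. This determines the keys offered in the batch of the given insertion. Their labels remain independent and uniform.

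Call the batch *balanced* if every cell is adjacent to the labels of at most $\theta/100$ of its distinct keys. By (3), the expected number for a given cell is at most $2Ld/B\le\theta/1000$. By (1),

$$\mathbb P(\text{the batch is not balanced})\le B(e/10)^{\theta/100}\le B\epsilon^{12}\le\epsilon^9.$$

Now condition also on all labels, assumed to make the batch balanced, and on the state at the start of the batch. We make no assumption on how this state is related to the labels. The choices made by rule (b) during the batch are still fresh.

Let $i$ be a label of the batch that initially holds no cell. By Proposition 4.1, we can fix a set $T\subseteq N(i)\cap W$ of $\theta$ cells. Follow the batch until its first unscheduled refresh, if any.

During this period each label takes at most one working cell, because it then holds that cell even after a deletion. A label $i'$ that takes a working cell chooses among at least $\theta/2$ cells. It chooses a cell of $T$ with conditional probability at most $2|N(i')\cap T|/\theta$. The order in which labels make these choices is fixed by the conditioning. Since the batch is balanced, the bounds sum to at most

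$$\frac2\theta\cdot|T|\cdot\frac{\theta}{100}=\frac\theta{50}.$$

By (1), at least half of $T$ is taken with probability at most $(e/25)^{\theta/2}\le e^{-\theta}$.

The first unscheduled refresh can occur only if this happens for one of the at most $L$ labels of the batch. The total probability is therefore at most $\epsilon^9+Le^{-\theta}\le1/B$. ∎

### 4.7. Rejected Keys

Regard the blocks as level $0$. Rejected keys proceed through levels $k=1,\dots,J$, defined by

$$b_k=2^{k+1},\qquad N_k=16\delta^2n\,2^{-k},\qquad q_k=\lceil8N_k/b_k\rceil,$$

where $J$ is now the first index with $b_J\ge11\ln n$.

Level $k$ has $q_k$ buckets of $b_k$ cells, and its own independent hash function. It stores an arriving key if that key's bucket has an empty cell, and rejects it otherwise. A key rejected by level $J$ is declined. These levels use at most $128\delta^2n+44\ln n\le\epsilon n$ cells, so they fit beside the blocks. The probe sequence of a key begins with the $d$ neighbors of its label, followed by its buckets in order.

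We need a concentration bound, proved in Appendix A.2.

**Lemma 4.3.** Keys fall independently and uniformly into bins, which are divided into $q$ groups of equal size. At most $N$ of the keys are distinguished, and each distinguished key $x$ has an event $A_x$. Suppose that, given the bin of $x$:

- $A_x$ is an increasing function of the indicators that record which other keys lie in which bins of the group of $x$;
- $A_x$ has probability at most $\eta$, where $0<\eta\le1$.

Then, for every integer $1\le r\le\min\{\eta^2q,4\eta N\}$, more than $8\eta N$ of these events occur with probability at most $2^{-r}$.

Let $U_k(t)$ be the set of keys present at time $t$ that were rejected by levels $0,\dots,k-1$ at their latest insertion. Here "present" refers to the operation sequence, and includes declined keys. Define $f_k=\sup_t\mathbb P(|U_k(t)|>N_k)$.

**Lemma 4.4.** For $1\le k\le J$, we have $f_k\le n^{-20}$. Any given insertion is rejected by level $k$ with probability at most $f_k+e^{-b_k}$.

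*Proof.* Put $r=\lfloor\sqrt n/4\rfloor$.

*Level 0.* Call a key *crowded* if, among the keys present just before its latest insertion, one shares its block and label, or at least $\lfloor(1-\epsilon)B\rfloor$ share its block. Every rejected key is crowded.

Our parameters give $q\ge(1-\delta/2)n/B$. The expected number of other keys in a given block is therefore at most $(1-\delta/2)B$. By a union bound and the Chernoff bound, a key with a given block and label is crowded with probability at most

$$\frac1B+e^{-\delta^2B/75}\le\delta^2.$$

Apply Lemma 4.3, with block–label pairs as bins, blocks as groups, $N=n$ and $\eta=\delta^2$. Its condition on $r$ holds because $\delta^4q\ge\delta^7n/4\ge\sqrt n/4$. Since $N_1=8\delta^2n$, we obtain $f_1\le2^{-r}$.

*Level $k\ge1$.* Condition on the hash functions of the earlier levels. This fixes $U_k(t)$ for all $t$, and leaves the hash function of level $k$ uniform.

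Call a key crowded if at least $b_k$ members of $U_k$, just before its latest insertion, share its bucket. Again, rejection implies crowding. If $|U_k|\le N_k$ at that moment, then by (1) crowding has probability at most

$$(e/8)^{b_k}\le e^{-b_k}\le1/16.$$

This proves the second assertion of the lemma.

Now fix $t$. Except with probability $(n+1)f_k$, we have $|U_k|\le N_k$ both at time $t$ and just before the latest insertion of each key present at $t$. In that case apply Lemma 4.3 to the keys of $U_k(t)$, with one bin per group, $N=N_k$ and $\eta=1/16$. Its condition on $r$ holds because

$$\min\{q_k/256,\ N_k/4\}\ge\frac{\delta^2n}{b_k^2}\ge\frac{n^{6/7}}{(22\ln n)^2}\ge r.$$

Since $8\eta N_k=N_{k+1}$, it follows that $f_{k+1}\le(n+1)f_k+2^{-r}$.

Hence $f_k\le(n+2)^k2^{-r}$. As $k=O(\log\log n)$ and $n\ge\delta_0^{-14}$ is large, this is at most $n^{-20}$. ∎

### 4.8. Completing the Proof of Theorem 3.4

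By Lemma 4.4, an insertion is declined with probability at most $n^{-20}+n^{-11}\le n^{-10}$. Its expected access cost has four parts.

- **(a)** The header and the neighbors of its label cost $O(d)$.
- **(b)** A scheduled refresh costs $O(B)$ and has probability $1/L$. It contributes $O(1/\delta)$.
- **(c)** An unscheduled refresh contributes $O(1)$, by Proposition 4.2.
- **(d)** The buckets contribute $O\big(b_1+\sum_{k=2}^Jb_k(f_{k-1}+e^{-b_{k-1}})\big)=O(1)$.

A search or deletion visits only the levels reached by the key's latest insertion, and performs no refresh. It incurs only (a) and (d). Since $d=O(\delta^{-1}\log\delta^{-1})$, the theorem follows. ∎

## 5. Summary and Future Research

In a stable table at load $1-\delta$, the optimal probe complexity under insertions, deletions and reinsertions is $\delta^{-1+o(1)}$. Reinsertions therefore cost at most a logarithmic factor over the $1/\delta$ probes that uniform probing spends on a new key. Our results leave three questions open.

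1. Is the factor $\log\delta^{-1}$ necessary for randomized tables? Theorem 3.6 shows that it is necessary for deterministic ones, even when $u=2n$.
2. Does uniform probing itself have expected probe complexity bounded by a function of $\delta$? Our analysis depends on the dummies and does not answer this question from [2].
3. Can the bound of Theorem 3.4 be achieved for running time, with practical constants? Our refresh takes time polynomial in $1/\delta$, and our expander is obtained by a probabilistic argument.

## Appendix A. Proofs

### A.1. Proof of Lemma 3.2

Write $\sigma=\sum_ie^{-\theta_i}$. The condition $d_i\le n$ implies $\delta n\ge64$. For every $s\ge1$,

$$\sum_{|S|=s}\ \prod_{i\in S}e^{-\theta_i}\le\frac{\sigma^s}{s!}\le\Big(\frac{e\sigma}{s}\Big)^s.\tag{4}$$

**Property (E1).** Let $s=\lceil\delta n/1000\rceil$ and $f=\lceil\delta n/4\rceil\le250s$. It suffices to consider sets $F$ of exactly $f$ cells.

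The variable $|N(i)\cap F|$ is hypergeometric, with mean $\mu\ge4\theta_i$. Chernoff bounds remain valid for sampling without replacement [14, Theorem 4]. Hence $F$ starves $i$ with probability at most $e^{-9\mu/32}\le e^{-\theta_i}$.

By (2), (4) and a union bound, (E1) fails with probability at most

$$\binom nf\Big(\frac{e\sigma}s\Big)^s\le\Big[(4e/\delta)^{250}\cdot1000e\,\delta^{1199}\Big]^s\le\delta^{62s}.$$

Here we used $4e\le\delta^{-3.5}$ and $1000e\le\delta^{-12}$.

**Property (E2).** It suffices to consider sets $S$ of labels and $T$ of cells with $|S|=|T|=t\le\delta n/500$. Put $z=47t/(\delta n)$, so that $z<e^{-2}$. Since $d_i\le17\theta_i/\delta$ and $\theta_i\ge4$,

$$\mathbb P\big(|N(i)\cap T|\ge\theta_i\big)\le\binom t{\theta_i}\Big(\frac{d_i}n\Big)^{\theta_i}\le z^{\theta_i}\le e^{-\theta_i}z^2.$$

By (2) and (4), property (E2) fails with probability at most

$$\sum_{t\ge1}\Big[\frac{en}t\cdot\frac{e\sigma}t\cdot\Big(\frac{47t}{\delta n}\Big)^2\Big]^t\le\sum_{t\ge1}\big(47^2e^2\delta^{1198}\big)^t.$$

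The two failure probabilities sum to less than $1/4$. ∎

### A.2. Proof of Lemma 4.3

We use the following fact [15]. For independently placed balls, the indicators that a given ball lies in a given bin are negatively associated. Consequently, increasing events that depend on disjoint sets of these indicators occur together with probability at most the product of their probabilities.

Fix $r$ distinguished keys and condition on their bins. Call one of them *solitary* if none of the other $r-1$ lies in its group. For a solitary key $x$, the conditioning only removes keys from its group. By monotonicity, $A_x$ still has probability at most $\eta$. The events of different solitary keys depend on disjoint sets of indicators.

Order the $r$ keys, and let $\rho$ be the number that fall in a group used by an earlier one. At least $r-2\rho$ keys are solitary. All $r$ events therefore occur with conditional probability at most $\eta^{r-2\rho}$.

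Each key contributes to $\rho$ with conditional probability at most $r/q$. The unconditional probability is thus at most

$$\eta^r\,\mathbb E\big(\eta^{-2\rho}\big)\le\eta^r\big(1+\eta^{-2}r/q\big)^r\le(2\eta)^r.$$

Let $X$ be the number of events that occur. Then $\mathbb E\binom Xr\le(2\eta N)^r/r!$. If $X>8\eta N$, the condition $r\le4\eta N$ gives $\binom Xr\ge(4\eta N)^r/r!$. Markov's inequality completes the proof. ∎

### A.3. Proof of Theorem 3.5

Let $m=(1-\delta)n$, and let $u\ge4n$ be the size of the universe. Choose distinct keys $x_1,\dots,x_{2m}$ uniformly at random. Insert the first $m$ of them. Then, for $k=1,\dots,m$, delete $x_k$ and insert $x_{m+k}$.

Condition on all of the scheme's randomness, and put $K=(\delta\ell)^{-1/2}$. Call a cell *popular* if it is among the first $\lfloor\ell\rfloor$ probes of more than $K\ell u/n$ keys. There are at most $n/K\le2m/K$ popular cells.

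Just before $x_{m+k}$ is inserted, there are $\delta n+1\le2\delta n$ empty cells. Given the past, this key is uniform over at least $u/2$ keys. The probability that its first $\lfloor\ell\rfloor$ probes include an empty cell that is not popular is at most

$$2\delta n\cdot\frac{K\ell u/n}{u/2}=4K\delta\ell.$$

A final key with probe complexity at most $\ell$ either occupies a popular cell or had such a probe when it was inserted. The expected fraction of these keys is therefore at most

$$\frac2K+4K\delta\ell=6\sqrt{\delta\ell}.$$

Taking $\ell=1/(144\delta)$ makes this fraction at most $1/2$, which gives the bound on the average. ∎

### A.4. Proof of the Lower Bound in Theorem 3.6

The counting below parallels the degree lower bound for dispersers [16]. Suppose that a deterministic table keeps every probe complexity at most $d$, where $d\le n/4$. Let $g=\delta n$ and $m=n-g$. Insert any $m$ keys, leaving $g$ cells empty.

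Choose a uniformly random set $D$ of $g+1$ occupied cells. Since $m-g\ge n/2$, the first $d$ probes of a given key avoid $D$ with probability at least

$$\prod_{j=0}^{g}\Big(1-\frac d{m-j}\Big)\ge\Big(1-\frac{2d}n\Big)^{g+1}\ge e^{-8\delta d}.$$

At least $u/2$ keys have not been inserted. If $(u/2)e^{-8\delta d}>g$, then some choice of $D$ is avoided by at least $g+1$ of them.

In that case, delete the keys in $D$ and insert those $g+1$ keys. This sequence is admissible. Within their first $d$ probes, however, the new keys can use only the $g$ cells that were originally empty, which is a contradiction.

We conclude that either $d>n/4$ or

$$d\ge\frac1{8\delta}\ln\frac{u}{2\delta n}.$$

Since $u/(\delta n)\ge8$, this is the required bound. ∎
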